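# A short proof of the finitary downward Löwenheim–Skolem theorem for tree representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankaran proved that in a class with a good tree representation, every finite structure has a bounded substructure satisfying the same FO or MSO sentences of rank m. He also showed that effective representations give linear-time model checking, and determined when the bound is elementary. We prove the whole theorem with two short lemmas and a one-line recursion. The algorithm never computes the set of types or the composition functions, whose construction and use take up most of the original proof. It also has elementary parameter dependence whenever the representation and the number of types are elementary.

## 1. The theorem

Let L be FO or MSO. Let S be a nonempty isomorphism-closed class of finite structures over a finite relational vocabulary. Write A ≡ₘ A′ if A and A′ satisfy the same L-sentences of quantifier rank at most m. Let ι(m) be the number of ≡ₘ-classes in S.

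The class S has the *equivalent bounded substructure property* (L-EBSP) if there is a nondecreasing *witness function* θ such that, for every m, each A ∈ S has an induced substructure A′ ∈ S with A′ ≡ₘ A and |A′| ≤ θ(m).

Trees are finite, rooted, ordered and labelled from a finite alphabet Σ. We treat them as terms: a tree is a leaf or σ(t₁,…,tₙ) with n ≥ 1. The size |t| is the number of nodes. A *subtree* consists of a node and all its descendants.

Each label σ of an internal node has an arity ρ(σ) ≥ 1 and is either *ranked* or *unranked*. An internal node with a ranked label σ has exactly ρ(σ) children.

Following [1, Definition 4.1], an *L-good representation* is a map Str from a set T of such trees onto S, up to isomorphism, with two properties.

**Closure and monotonicity.** Suppose s is obtained from t ∈ T by passing to a subtree, by deleting a child subtree of an unranked node, or by replacing a subtree with one of its own subtrees. Then s ∈ T, and Str(s) embeds in Str(t).

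**Composition.** There is m₀ such that for every m ≥ m₀ there are functions F_{σ,k}, for 1 ≤ k ≤ ρ(σ), on the ≡ₘ-classes of S, satisfying the following. Let t = σ(t₁,…,tₙ) ∈ T, and let δᵢ be the class of Str(tᵢ).

- If σ is ranked, the class of Str(t) is F_{σ,n}(δ₁,…,δₙ).
- If σ is unranked, put d = ρ(σ) and write n = r + q(d−1) with 1 ≤ r < d. (This presupposes d ≥ 2.) The class of Str(t) is χₙ, where

$$\chi_r=F_{\sigma,r}(\delta_1,\dots,\delta_r),\qquad \chi_{j+d-1}=F_{\sigma,d}(\chi_j,\delta_{j+1},\dots,\delta_{j+d-1}).$$

The representation is *effective* if T is decidable and Str is computable. It is *elementary* if, in addition, Str is computable in elementary time. A function is elementary if it is bounded by a tower of exponentials of fixed height.

**Theorem.** *Let Str: T → S be an L-good representation.*

1. *S has L-EBSP.*
2. *If Str is effective, there is a computable witness function. Moreover, given t ∈ T and an L-sentence φ of rank m, one can decide whether Str(t) ⊨ φ in time f(m)(|t| + |φ|), with f computable.*
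3. *If Str is elementary, there is an elementary witness function if and only if ι is elementary. In that case f can be taken elementary too.*

Apart from its last sentence, this is the main theorem of [1], Theorem 4.2. As in the proof there, time is measured against the size of the given tree, and following a pointer has unit cost.

## 2. Previous work and what is new

The theorem is Sankaran's [1]. It builds on his thesis [2] and on joint work with Adsul and Chakraborty [3]. His later summary [4] gives a simplified presentation of the framework, with proof sketches. The only complete proof of all three parts that I know is the one in [1]. Statement numbers below refer to its arXiv version.

The main difficulty is in part 2. The composition functions are only assumed to exist, so there is no given tree automaton to run. Nor can one find them by combining arbitrary representatives of the classes, because the combined tree may lie outside T, where Str is undefined. The proof in [1] uses seven lemmas (4.3–4.9). After establishing degree and height reduction, it does the following:

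- It enumerates sentences defining all rank-m types and uses a satisfiability test to select those realized in S.
- It proves that every realized entry of a composition table has a small witnessing tree.
- It searches for these trees, builds the tables and verifies them.
- It colours the input using the tables, then runs separate degree-reduction and height-reduction algorithms. These need a colour-preservation invariant and an array of lowest occurrences.

**The new proof removes all four steps.** Working upwards, we replace each piece of the input by its own smallest equivalent pruning, found by exhaustive search. Prunings stay in T, so Str can always be evaluated on them. The pieces below have already been shrunk, so every search is on a tree of bounded size. Composition is used only in the analysis.

The algorithm does not even need to know the size bound. This gives the elementary f in part 3, where [1] claims only a computable one.

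The ingredients have precedents. The pigeonhole argument in Lemma 2 is classical pumping [5]. It is the idea behind the degree and height reductions of [1], here applied to a minimal tree. Splitting an unranked node from the right is the stepwise view of unranked trees [6]. Replacing pieces by small equivalent ones is familiar from graph reduction [7], protrusion replacement [8] and kernels for trees of fixed height [9].

We use only two textbook facts [10, Chapters 3 and 7]:

- ι(m) is bounded by a computable function of m.
- A ≡ₘ A′ holds exactly when Duplicator wins the m-round Ehrenfeucht–Fraïssé game for L. Searching the game tree therefore decides it in time elementary in m + |A| + |A′|.

## 3. The proof

Fix m. Replacing m by max(m, m₀), we may assume m ≥ m₀. Call s, t ∈ T *equivalent* if they have the same root label and Str(s) ≡ₘ Str(t). Choose integers

$$N\ge|\Sigma|\,\iota(m),\qquad D=\max\bigl(2,\max_\sigma\rho(\sigma)\bigr),\qquad B=(DN)^{N+1}.$$

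There are at most N equivalence classes of trees.

### Prunings and parts

A *move* does one of two things:

- It deletes a child subtree of an unranked node that has at least two children.
- It replaces a proper subtree u by a proper subtree of u with the same root label.

A *pruning* of t is a tree obtained from t by zero or more moves. Moves keep the root and never remove its only child.

Call t = σ(t₁,…,tₙ) *long* if σ is unranked and n ≥ d, where d = ρ(σ). The *parts* of t are

$$\begin{cases}\sigma(t_1,\dots,t_{n-d+1}),\ t_{n-d+2},\ \dots,\ t_n&\text{if } t \text{ is long},\\ t_1,\ \dots,\ t_n&\text{otherwise.}\end{cases}$$

A leaf has no parts. Thus t has at most D parts. They are disjoint, smaller than t, and cover every node except possibly the root.

Besides surjectivity, we need only two consequences of goodness.

**(A)** *The parts and prunings of any t ∈ T belong to T. If s is a pruning of t, then Str(s) embeds in Str(t).*

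This follows by iterating closure and monotonicity.

**(B)** *The equivalence class of a non-leaf t ∈ T is determined by its root label and the sequence of equivalence classes of its parts.*

Indeed, if t is not long, the class of Str(t) is F_{σ,n}(δ₁,…,δₙ). If t is long, composition applied to its first part shows that the structure of this part has class χ_{n−d+1}. So the class of Str(t) is F_{σ,d} applied to the classes of the structures of the parts.

**Lemma 1.** *Let t ∈ T have parts p₁,…,p_k, and let sᵢ be an equivalent pruning of pᵢ for each i. Then t has an equivalent pruning t[s₁,…,s_k] whose parts are s₁,…,s_k.*

*Proof.* A move in a part is also a move in t. Make in t the moves that turn each pᵢ into sᵢ. If t is not long, the result is σ(s₁,…,s_k), which has the required parts.

If t is long, then k = d and s₁ = σ(u₁,…,u_j) for some j ≥ 1. The result is σ(u₁,…,u_j,s₂,…,s_d). Its root has at least d children, so it is long, with parts s₁,…,s_d.

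In both cases the result lies in T by (A) and is equivalent to t by (B). ∎

### Minimal trees are small

Call t ∈ T *minimal* if it has no smaller equivalent pruning. For t ∈ T, let shrink(t) be an equivalent pruning of t of least size. It is minimal, since a pruning of a pruning is a pruning.

**Lemma 2.** *A minimal tree t has at most B nodes.*

*Proof.* Call t, its parts, their parts, and so on, the *pieces* of t. Every subtree is a piece. By Lemma 1, the parts of a minimal tree are minimal, so all pieces of t are minimal.

Consider a subtree σ(t₁,…,tₙ) with σ unranked and d = ρ(σ). Repeatedly taking the first part gives the pieces σ(t₁,…,t_j), for the positive j among n, n−(d−1), n−2(d−1), …. Each is a proper pruning of the earlier ones, so they are pairwise inequivalent. Hence n ≤ (d−1)N. Ranked nodes have at most D children, so every node has at most DN children.

Next, suppose a branch has more than N non-root nodes. Then two of them carry equivalent subtrees u and v, with v a proper subtree of u. Some piece p has u both as a child subtree and as a part. Replacing u by v is a move in p, and by (B) the result is equivalent to p. This contradicts the minimality of p.

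Therefore |t| ≤ 1 + DN + … + (DN)^N ≤ B. ∎

### Witness functions

Take N = N(m), and hence B = B(m), nondecreasing in m. Put

$$\theta(m)=\max\{\,|\mathrm{Str}(s)| : s\in T,\ |s|\le B(m)\,\}.$$

If A ≅ Str(t), then Str(shrink(t)) lies in S, embeds in A and is ≡ₘ-equivalent to A. By Lemma 2, it has at most θ(m) elements. This proves part 1.

If Str is effective, choose N computable. Then θ is computable. If Str and ι are elementary, choose N elementary. Then B and θ are elementary.

Conversely, for any witness function θ, every ≡ₘ-class of S contains a structure with at most θ(m) elements. Up to isomorphism there are at most 2^{poly(θ(m))} such structures. So ι is elementary if θ is.

### The algorithm

Suppose Str is effective. Then shrink(u) can be computed by trying all sequences of moves on u and testing the results for equivalence with u. By (A), all trees tested lie in T.

Set K(t) = t if t is a leaf. If t has parts p₁,…,p_k, set

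$$\boxed{K(t)=\mathrm{shrink}\bigl(t[K(p_1),\dots,K(p_k)]\bigr).}$$

By induction and Lemma 1, K(t) is a minimal equivalent pruning of t. So Str(K(t)) is isomorphic to a substructure as in part 1. To decide whether Str(t) ⊨ φ, evaluate φ directly on Str(K(t)).

*There are at most 2|t| calls to K.* Each call is on a leaf, or on a node together with its first j child subtrees for some j ≥ 1. Charge a call of the first kind to the leaf, and a call of the second kind to the j-th child. No node is charged more than twice. The argument of a call is passed as pointers to the node and to that child, so its parts are found in O(D) steps.

*Each call handles only small trees.* By Lemma 2, the tree passed to shrink has at most b = 1 + DB nodes. A sequence of moves on it has length less than b, with at most b² choices per move. Let c(m) be the maximum time needed to compute Str(s) for s ∈ T with |s| ≤ b. This also bounds the sizes of the structures written out. Excluding its recursive calls, each call therefore takes time elementary in m + b + c(m). The final evaluation takes |φ| times such a bound.

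The total time is thus at most f(m)(|t| + |φ|), where f(m) is a fixed elementary function of m + b + c(m). With N computable, b is computable, and so is c because T is decidable. Hence f is computable.

The algorithm does not depend on the choice of N. If Str and ι are elementary, we may analyse it with N elementary. Then b, c and f are elementary. This completes parts 2 and 3. ∎

## 4. By-products

Nothing in this section is needed for the theorem. It shows that the same two lemmas give the fractal property of [1] and cover its basic examples.

### Logical fractals

Suppose, in addition, that there is a strictly increasing β: ℕ → ℕ such that trees whose sizes differ by at most n represent structures whose sizes differ by at most β(n). Put g(0) = 0 and g(j) = θ(m) + (j−1)β(DB) for j ≥ 1.

**Corollary** ([1, Proposition 6.3]). *If A ∈ S, j ≥ 1 and |A| > g(j), then A has an ≡ₘ-equivalent substructure in S whose size lies in (g(j−1), g(j)].*

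*Proof.* We show by induction that every non-minimal t has an equivalent pruning s with 0 < |t| − |s| ≤ DB. If some part is non-minimal, apply the induction hypothesis to it and use Lemma 1. Otherwise |t| ≤ 1 + DB by Lemma 2, and s = shrink(t) works.

Iterate this, starting from a tree representing A. We obtain a descending chain of equivalent substructures that ends at size at most g(1). Each step loses at most β(DB) elements, so the chain cannot skip an interval. ∎

### Examples

The proof used only (A), (B) and surjectivity. Property (B) holds whenever Str(t) is obtained in the following way. Take the disjoint union of the structures of the parts and a fixed structure, with the summands marked. Then redefine the relations by quantifier-free formulas. The fixed structure and the formulas may depend only on the root label and the number of parts. To verify (B), let Duplicator play separately in each summand.

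Each representation below has this form. In each, ρ = 2 on unranked labels.

**Ordered, partially ranked trees.** Let a tree represent itself, with its labels, ancestor order and sibling order. Add unary predicates for the root and for its children, which make the relations between parts quantifier-free definable. A deletion clearly gives a substructure. If the subtree at a node x is replaced by the subtree at a descendant y, map y to x and fix all other surviving nodes. This is an embedding, because x and y have the same label. Forgetting the sibling order gives unordered trees, and restricting to paths gives words.

**Nested words.** A leaf represents one letter or one matched pair of letters. The internal labels are ranked: binary concatenation, and unary enclosure in a matched pair. Splitting off the first position, or the block it opens, shows that every nonempty nested word is represented. Moves only delete positions, so (A) holds.

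**Labelled n-partite cographs.** The leaves are the vertices, each with a label and a colour in {1,…,n}. Internal nodes are unranked and carry symmetric relations on colours. Two leaves are adjacent when their colours are related at their lowest common ancestor. Keep the colours as unary predicates. Moves preserve the lowest common ancestors of surviving leaves, so (A) holds.

Forgetting auxiliary predicates preserves embeddings and ≡ₘ. Hence all these classes have MSO-EBSP, and so FO-EBSP, with computable witness functions. They also have linear-time model checking when the tree is given. The same holds for their hereditary subclasses. It holds for their MSO-definable subclasses too, by taking m at least the rank of the defining sentence.
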